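# Quantum Annealing Continuous Optimisation with a Spin Count Independent of Conditioning

Claude

*Autonomous unpublished manuscript*

## Abstract

Continuous problems in renewable energy and elsewhere can be passed to an Ising solver by discretising each Trust Region (TR) sub-problem, as in the QuAnCO algorithm. The number of bits this requires grows with the stiffness of the Hessian, and we show that no grid fixed in advance avoids the growth. We remove it by 1) replacing the quadratic model with its Moreau envelope, 2) reserving extra bits for a selected set of variables, and 3) decoding with one linear solve and a rescaling. For $K$ variables and a Hessian with $P$ positive eigenvalues, the ground state of a single Ising problem with $K+O(P\epsilon^{-2}+P\log K)$ spins yields a fraction $1-\epsilon$ of the globally optimal decrease. The count never exceeds $O(K\log(K/\epsilon))$, and neither it nor the coupler precision depends on the size of the coefficients. We derive a TR method that reaches second-order points at any tolerance on a machine of fixed size, and extend the encoding to general linear constraints. All results are theoretical.

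## 1 Introduction

Planning the feed of a biogas reactor means choosing many continuous flow rates against a non-convex cost. Quantum annealers and other Ising solvers accept only binary variables, offer few of them, and have couplers of limited precision. Sharabiani, Jakobsen, Jeppesen and Mahani [1] connected the two through Quantum Annealing Continuous Optimisation (QuAnCO). Their method restricts each step to a box, lays a grid on the box, and minimises the quadratic model over the grid as a Quadratic Unconstrained Binary Optimisation (QUBO) problem. They bound the discretisation error by $\frac18\lambda\,\delta^\top\delta$, where $\lambda$ is the largest positive eigenvalue of the Hessian and $\delta$ is the vector of grid spacings.

In a narrow valley, $\lambda$ can be arbitrarily large while the available decrease stays fixed. No bit budget then makes this bound useful. In this paper, we replace it with a relative guarantee that holds for every gradient and every Hessian, at a bit budget free of $\lambda$. For a fixed accuracy and $P=o(K/\log K)$, the budget is $1+o(1)$ spins per continuous variable.

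**Continuous Optimisation on Ising Solvers** The closest later work is iTrust [2], which solves the same box sub-problem on an analogue machine. Its convergence theorem assumes that each step attains a constant fraction of the optimal decrease. The machine itself is analysed for convex models and, subject to a conjecture, for invex ones. Ref. [3] builds QUBOs from random directions and analyses the convex case. Refs. [4, 5] use annealer-chosen directions and adaptive grids, and assess them numerically. Limited coupler precision has been addressed through bounded-coefficient encodings [6] and parameter compression [7]. We know of no earlier binary encoding that guarantees a constant fraction of the optimal decrease for all indefinite Hessians with a size independent of the coefficients.

**Non-Convex Quadratic Programming** The spherical TR sub-problem is tractable [8], but the box sub-problem is not. Semidefinite programming approximates its optimal decrease within a factor $O(\log K)$ [9], and any constant factor is out of reach in polynomial time unless NP has quasi-polynomial algorithms [10]. A constant-fraction guarantee therefore gives the Ising solver a task that classical TR solvers are not expected to match. Efficient approximation schemes exist when the number of *negative* eigenvalues is fixed [11, 12]. Our encoding is smallest in the opposite regime, which remains NP-hard.

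**Envelopes and Rounding** We use several existing tools. The envelope is due to Moreau [13]. It can also be viewed as the usual slack-variable penalty [14] with the continuous variables minimised out. Unbiased rounding is a standard route to grid error bounds [15], and selecting columns by determinant exchanges is known from volumetric spanners [16]. We round one binary digit at a time, following Lovász, Spencer and Vesztergombi [17], with signs supplied by the recent proof of the Komlós conjecture [18, 19]. Our contribution is the encoding assembled from these tools and its guarantees.

## 2 Results

### 2.1 Limits of a Fixed Grid

Dividing each coordinate of the step by its TR half-length turns the sub-problem of ref. [1] into

$$
\Delta=-\min_{\|s\|_\infty\le1}m(s),\qquad m(s)=g^\top s+\tfrac12 s^\top Hs,\qquad s\in\mathbb R^K. \tag{1}
$$

We call $\Delta\ge0$ the optimal decrease. Let $P$ be the number of positive eigenvalues of $H$, which the rescaling does not change.

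The bound of ref. [1] certifies an error of $\epsilon\Delta$ once each variable has about $\frac12\log_2(K\lambda/(\epsilon\Delta))$ bits. Dependence on $\lambda$ cannot be removed by a better analysis.

**Result 1.** *Let $1\le P<K$ and $\kappa>1$. Let $\mathcal C\subset\mathbb R^K$ be any set of fewer than $\kappa^{P/2}$ candidate steps. There is a $\theta\in[-1,1]^P$ such that*

$$
m_\theta(s)=\kappa\sum_{k=1}^P(s_k-\theta_ks_K)^2-s_K^2
$$

*has $P$ positive eigenvalues and $\Delta=1$, yet is non-negative at every multiple of every candidate.*

*Proof.* The eigenvalue count follows from Sylvester's law of inertia. On the box we have $m_\theta\ge-1$, with equality when $s_K=1$ and $s_k=\theta_k$ for $k\le P$.

If $m_\theta(s)<0$, then $s_K\neq0$ and $|\theta_k-s_k/s_K|<\kappa^{-1/2}$ for all $k\le P$. Each candidate, with all its multiples, therefore gives a decrease only for $\theta$ in a cube of volume $2^P\kappa^{-P/2}$. Fewer than $\kappa^{P/2}$ such cubes cannot cover $[-1,1]^P$. ∎

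Take $\mathcal C$ to be the initial grid of QuAnCO, and start the algorithm at the origin on $f(x)=m_\theta(x)+\|x\|_2^4$. Every trial step increases $f$, and each rejection only rescales the grid. The algorithm never leaves this strict saddle, even with an exact Ising solver. With $P=K-1$ and $M$ bits per variable, $\kappa>16^M$ is enough for this to happen.

### 2.2 Envelope Encoding

Fix $0<\epsilon<1$ and assume $\Delta>0$. The encoding needs a rough estimate $D$ of the optimal decrease:

$$
\Delta\le D\le\Lambda\Delta. \tag{2}
$$

Let $\Delta_2$ be the optimal decrease on the Euclidean unit ball, obtained from one classical TR solve. Then $\Delta_2\le\Delta\le K\Delta_2$ (Lemma 1), so $D=K\Delta_2$ satisfies Eq. 2 with $\Lambda=K$. This also detects the case $\Delta=0$. Define

$$
w=\frac{8D}{\epsilon},\qquad \rho=1+\frac\epsilon8,\qquad
M=\max\left\{1,\left\lceil\log_2\Big(1+\frac{5\sqrt{\Lambda P}}{\epsilon}\Big)\right\rceil\right\}. \tag{3}
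$$

**Energy** In place of $m$, the solver receives the envelope

$$
E(y)=\min_{s\in\mathbb R^K}\Big\{m(s)+\frac w2\|s-y\|_2^2\Big\}. \tag{4}
$$

The matrix $H+wI$ is positive definite (Lemma 2). With $R=(H+wI)^{-1}$, the minimiser in Eq. 4 is $s(y)=R(wy-g)$, and

$$
E(y)=\tfrac12y^\top\tilde Hy+\tilde g^\top y-\tfrac12g^\top Rg,\qquad \tilde H=wHR,\qquad \tilde g=wRg. \tag{5}
$$

Thus $E$ is again quadratic, and its curvature is capped at $w$ however large $H$ is. A grid point now only has to lie near a valley, since $s(y)$ descends into the valley afterwards.

**Registers** Variable $k$ receives $M_k\le M$ spins $z_{kj}\in\{-1,1\}$, and

$$
y_k=\rho\sum_{j=0}^{M_k-1}\frac{2^j}{2^{M_k}-1}\,z_{kj}. \tag{6}
$$

A $j$-bit register spans $[-\rho,\rho]$ with spacing $\delta_j=2\rho/(2^j-1)$. Substituting Eq. 6 into Eq. 5 gives an Ising energy, equivalently a QUBO, on $N=\sum_kM_k$ spins.

**Bit Allocation** Let the rows of the $P\times K$ matrix $B$ be the eigenvectors of $H$ with positive eigenvalues. We choose nested index sets

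$$
\{1,\dots,K\}=F_0\supseteq F_1\supseteq\dots\supseteq F_{M-1}
$$

using the target sizes

$$
n_j=P+\lceil aP2^{-j}\rceil,\qquad a=2^{20}\epsilon^{-2}. \tag{7}
$$

If $|F_{j-1}|\le n_j$, we set $F_j=F_{j-1}$. Otherwise, Lemma 4 selects $n_j$ indices of $F_{j-1}$ whose columns of $B$ express the discarded columns with small coefficients. Variables in $F_{j-1}\setminus F_j$ get $j$ bits, and those in $F_{M-1}$ get $M$ bits. The purpose is to let finely encoded variables absorb the rounding errors of coarse ones.

> **Algorithm 1: Envelope step.** Inputs are $g,H,\epsilon,D,\Lambda$.
>
> 1. Compute $w,\rho,M$ and the sets $F_j$.
> 2. Submit the Ising energy defined by Eqs. 5 and 6 to the solver.
> 3. Convert the returned spins to $y$. Set $s=s(y)$ and $t=\max\{1,\|s\|_\infty\}$.
> 4. Return as $\hat s$ whichever of $0$, $s/t$ and $-s/t$ has the lowest value of $m$.

Our main result follows (proof in Section 4.2).

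**Result 2.** *For every $g$ and symmetric $H$, Algorithm 1 makes one solver call, on*

$$
N\le\min\Big\{KM,\ \ K+2^{20}P\epsilon^{-2}+(P+1)(M-1)\Big\} \tag{8}
$$

*spins. Its classical work is one eigendecomposition and polynomially many further arithmetic operations. The step $\hat s$ always lies in the box. If the solver returns a state within $\gamma\Delta$ of the ground-state energy, then*

$$
-m(\hat s)\ge(1-\epsilon-\gamma)\,\Delta. \tag{9}
$$

*All fields and couplers are at most $2w$ in magnitude. Eq. 9 still holds if the solver works on a version of the energy in which each of them has an arbitrary error of at most $\epsilon D/(8\Lambda N^2)$. Hence $O(\log(\Lambda N/\epsilon))$ bits of coupler precision suffice.*

With $\Lambda=K$, this gives the counts in the abstract. Alternatively, we can try $D=2^i\Delta_2$ for $0\le i\le\lceil\log_2K\rceil$, skip any value for which $H+wI$ is not positive definite, and keep the best step. One of these values satisfies Eq. 2 with $\Lambda=2$. Each call then needs only $K+O(P\epsilon^{-2}+P\log(2+P))$ spins.

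The term $K$ cannot be reduced by more than a constant factor under a standard assumption. The case $P=0$ contains Max-Cut on $K$ vertices. A polynomial-time encoding with $o(K)$ spins would, by exhaustive search, approximate Max-Cut to any fixed accuracy in time $2^{o(K)}$. Through the usual linear-size reductions, this would refute the gap exponential time hypothesis [20].

### 2.3 Convergence on a Machine of Fixed Size

Result 2 supplies the constant-fraction property assumed in ref. [2], for arbitrary non-convex models and a sufficiently accurate solver. It also gives an explicit rate. Let $f$ be twice continuously differentiable and bounded below by $f_{\rm low}$. Suppose that, for some $L>0$,

$$
|u^\top(\nabla^2f(x)-\nabla^2f(x'))v|\le L\|x-x'\|_\infty\quad\text{whenever }\|u\|_\infty,\|v\|_\infty\le1. \tag{10}
$$

> **Algorithm 2: Envelope TR method.** Inputs are $x_0$, $L$ and a tolerance $\omega>0$. Set $x=x_0$, $r=\sqrt{2\omega/(5L)}$ and $D_0=\frac23Lr^3$.
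>
> 1. Form $m$ with $g=r\nabla f(x)$ and $H=r^2\nabla^2f(x)$. Obtain $\hat s$ from Algorithm 1 with $\epsilon=1/4$ and $\Lambda=K$. If $\Delta_2=0$, take $\hat s=0$.
> 2. If $-m(\hat s)\ge D_0/2$, replace $x$ by $x+r\hat s$ and return to step 1.
> 3. Otherwise, starting from $s^0=0$, solve the $16K$ successive convex problems
> $$s^{i+1}=\arg\min_{\|s\|_\infty\le1}\{m(s)+D_0\|s-s^i\|_2^2\}.$$
> Return $\bar x=x+rs^{i+1}$, where $i$ minimises $\|s^{i+1}-s^i\|_2$.

**Result 3.** *Suppose every solver call meets the condition of Result 2 with $\gamma\le1/4$. Then Algorithm 2 stops after at most*

$$
1+24\sqrt L\,\big(f(x_0)-f_{\rm low}\big)\,\omega^{-3/2}
$$

*calls, and its output satisfies*

$$
\|\nabla f(\bar x)\|_1\le\omega,\qquad \min_{\|u\|_\infty\le1}u^\top\nabla^2f(\bar x)\,u\ge-\tfrac32\sqrt{L\omega}.
$$

*Each call uses $K+O(P\log K)$ spins, where $P\le K$ counts the positive eigenvalues at the current iterate.*

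The proof is in Section 4.3. The exponent $3/2$ is familiar from Euclidean second-order methods [21]. Here the gradient is controlled in the 1-norm and the curvature over the whole box, with constants free of $K$. The machine size depends on neither $\omega$ nor the magnitude of the Hessian.

### 2.4 Linear Constraints and Biomass Selection

The envelope also handles arbitrary linear inequalities, such as supply limits and mixing rules (proof in Section 4.4).

**Result 4.** *Let $q$ be any quadratic function on a full-dimensional polytope defined by $n$ inequalities, and let $q^*$ be its minimum. Using $n$ linear programs, one spherical TR solve and linear algebra, one can construct a feasible point $x_0$, an Ising energy on at most*

$$
n\left\lceil\log_2(1+3n^4/\epsilon)\right\rceil
$$

*spins, and a decoder with the following properties. Every state decodes to a feasible point $\hat x$. If the state is within $\gamma(q(x_0)-q^*)$ of the ground-state energy, then*

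$$
q(\hat x)-q^*\le(\epsilon+\gamma)\big(q(x_0)-q^*\big).
$$

Equality constraints are handled by first restricting to their solution space. The guarantee implies the usual one relative to the range of $q$ [11], and there is no penalty weight to tune.

**Biomass Selection** In the original flow variables, the biomass cost of ref. [1] has a Hessian of the form $v\mathbf1^\top+\mathbf1v^\top$. This quadratic form vanishes on the hyperplane orthogonal to $\mathbf1$, so $P\le1$. At a point with positive flows, a box whose half-lengths do not exceed those flows is feasible, and Result 2 needs $K+O(\epsilon^{-2}+\log K)$ spins.

That particular sub-problem has rank at most two and can also be solved classically [22]. Adding any concave cost, such as volume discounts, can make the rank full while keeping $P\le1$, so the spin count is unchanged. This count does not apply after the exponential change of variables used in ref. [1], which adds a diagonal term to the Hessian.

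## 3 Conclusion

On a fixed grid, the number of spins needed to find any decrease grows without limit as the Hessian stiffens. With the envelope encoding, the spins and coupler precision needed for a nearly optimal decrease depend only on the dimension, the number of positive eigenvalues and the accuracy.

The construction has costs. It requires a matrix factorisation, so it gives up the $O(K^2)$ classical work per iteration of QuAnCO. The QUBO is dense, and we count logical spins before embedding. The constant $2^{20}$ is not optimised, so at present hardware sizes the bound $KM$ is the relevant part of Eq. 8. The accuracy of the Ising solver is a hypothesis throughout, and we claim no quantum speed-up.

We do not know whether the logarithmic factor is necessary. In particular, it remains open whether $O(K)$ spins give a constant fraction of the optimal decrease when $P$ is proportional to $K$.

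## 4 Methods

### 4.1 Properties of the Envelope

**Rescaling** The first lemma controls the loss from pulling a step back into the box.

**Lemma 1.** *For every $s$ and every $t\ge1$,*

$$
\min\{m(s/t),m(-s/t)\}\le m(s)/t^2.
$$

*Moreover, $\Delta_2\le\Delta\le K\Delta_2$, and $u^\top Hu\ge-2\Delta$ whenever $\|u\|_\infty\le1$.*

*Proof.* The minimum equals $-|g^\top s|/t+s^\top Hs/(2t^2)$, and $-|g^\top s|/t\le g^\top s/t^2$. Applying this to a minimiser of Eq. 1 with $t=\sqrt K$ gives $\Delta_2\ge\Delta/K$. The unit ball lies in the box, so $\Delta_2\le\Delta$. Finally, $u^\top Hu=m(u)+m(-u)\ge-2\Delta$. ∎

Comparisons of this kind between a polytope and an inscribed ellipsoid go back at least to ref. [23].

**Decoding** The next lemma shows that every state of low energy yields a good feasible step.

**Lemma 2.** *The matrix $H+wI$ is positive definite, and the following hold.*

1. *$E(y)\le m(y)$ for all $y$. The eigenvalues of $\tilde H$ lie in $[-w/3,w)$, and exactly $P$ of them are positive.*
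2. *If $E(y)=-e<0$ and $b\ge\max\{1,\|y\|_\infty\}$, then the step decoded from $y$ satisfies*
$$-m(\hat s)\ge\Big(\frac{b^2}{e}+\frac2w\Big)^{-1}. \tag{11}$$
3. *$\|\tilde g\|_2\le2w/3$.*

*Proof.* By Lemma 1 and $w\ge8\Delta$, we have $H\succeq-2\Delta I\succeq-\frac w4I$. So $H+wI$ is positive definite and $\|R\|_2\le4/(3w)$. Completing the square gives Eq. 5.

For part 1, take $s=y$ in Eq. 4. An eigenvalue $\mu\ge-w/4$ of $H$ becomes the eigenvalue $w\mu/(w+\mu)$ of $\tilde H$, which has the same sign and lies in the stated interval.

For part 2, let $s=s(y)$ and $\xi=\|s-y\|_2$. Then $-m(s)=e+\frac w2\xi^2$ and $t\le b+\xi$. The Cauchy–Schwarz inequality gives

$$
t^2\le(b+\xi)^2\le\Big(\frac{b^2}e+\frac2w\Big)\Big(e+\frac w2\xi^2\Big).
$$

By Lemma 1, $-m(\hat s)\ge-m(s)/t^2$, and Eq. 11 follows.

For part 3, assume $g\ne0$ and apply part 2 with $y=0$, $b=1$ and $e=\frac12g^\top Rg$. Since $-m(\hat s)\le\Delta$, we get $1/e\ge1/\Delta-2/w\ge6/w$. Hence

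$$
\|\tilde g\|_2^2\le w^2\|R\|_2\,g^\top Rg\le w^2\cdot\frac4{3w}\cdot\frac w3=\frac49w^2.\qquad∎
$$

**Discretisation Error** Because the curvature is capped, $\lambda$ drops out of the error bound.

**Lemma 3.** *Let $s\in[-\rho,\rho]^K$. Suppose each coordinate either lies on its grid already or has a register of spacing $\delta_M$. Then some grid point $y$ satisfies*

$$
E(y)\le m(s)+\tfrac18wP\delta_M^2.
$$

*Proof.* Round each off-grid coordinate independently to one of its two neighbouring levels, preserving its mean. Each variance is at most $\delta_M^2/4$. Since $E$ is quadratic,

$$
\mathbb E[E(y)]=E(s)+\frac12\sum_k\tilde H_{kk}\operatorname{Var}(y_k)\le m(s)+\frac{\delta_M^2}8\sum_k\max\{\tilde H_{kk},0\}.
$$

The last sum is at most the trace of the positive part of $\tilde H$, which is at most $wP$ by Lemma 2. Some outcome is no larger than the mean. ∎

### 4.2 Bit Allocation and Proof of Result 2

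**Column Selection** Write $b_k$ for column $k$ of $B$, and $B_F$ for the columns indexed by $F$. The next lemma is a version of the exchange argument in ref. [16]. We include the proof to fix the constants.

**Lemma 4.** *Let $G$ be an index set with $|G|>n\ge P\ge1$. In polynomially many arithmetic operations, one can find $F\subset G$ with $|F|=n$ and a matrix $T$ such that $B_{G\setminus F}=B_FT$ and every column of $T$ has squared Euclidean norm at most $2P/(n+1-P)$.*

*Proof.* Work in the span of $\{b_k:k\in G\}$, which has dimension $p\le P$. The case $p=0$ is trivial. Put $\Sigma_F=\sum_{k\in F}b_kb_k^\top$. When $\Sigma_F$ is invertible, $b_k$ has the coefficient vector $B_F^\top\Sigma_F^{-1}b_k$, whose squared norm is $b_k^\top\Sigma_F^{-1}b_k$.

Start by choosing $p$ columns with pivoted Gram–Schmidt, and let $\nu_1,\dots,\nu_p$ be the successive largest residual norms. Complete this set arbitrarily to size $n$, so that $\det\Sigma_F\ge\prod_i\nu_i^2$. In the Gram–Schmidt basis, coordinate $i$ of every column is at most $\nu_i$ in magnitude. By Hadamard's inequality, every set of size $n$ therefore has determinant at most $n^p\prod_i\nu_i^2$.

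If some $k\in G\setminus F$ violates the required bound, add it to $F$. This multiplies the determinant by

$$
1+b_k^\top\Sigma_F^{-1}b_k>\frac{n+1+P}{n+1-P}.
$$

In the enlarged set $F'$, the $n+1$ numbers $b_l^\top\Sigma_{F'}^{-1}b_l$ sum to $p$. Removing the index with the smallest of them multiplies the determinant by at least $(n+1-P)/(n+1)$.

Each exchange thus gains a factor of more than $1+P/(n+1)$. The process stops after at most $2(n+1)\ln n$ exchanges, and the required bound then holds. ∎

**Rounding without Loss** We use the following theorem of Guo, Fang and Lu [18].

> For any finite family of real vectors $v_i$ with $\|v_i\|_2\le1$, there are signs $\chi_i\in\{-1,1\}$ with $\|\sum_i\chi_iv_i\|_\infty<3\sqrt{2\pi}$.

Note that $3\sqrt{2\pi}<8$. The signs appear only in the analysis and are never computed. Ref. [19] gives a second proof with a larger constant. Using Banaszczyk's earlier bound [24] instead would multiply $a$ by $O(\log 2K)$ and leave the rest of the argument unchanged.

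**Lemma 5.** *Let $C$ and $F$ be disjoint index sets with $B_C=B_FT$, where every column of $T$ has Euclidean norm at most $\tau$. Let $s\in\mathbb R^K$ satisfy $s_k\in[\ell_k,\ell_k+\delta]$ for $k\in C$. Then there is an $s'$ with $m(s')\le m(s)$ such that*

- *$s'_k\in\{\ell_k,\ell_k+\delta\}$ for $k\in C$,*
- *$|s'_k-s_k|\le8\tau\delta$ for $k\in F$,*
- *$s'_k=s_k$ for all other $k$.*

*Proof.* Put $p_k=(s_k-\ell_k)/\delta$ for $k\in C$. First suppose that all $p_k$ are multiples of $2^{-i}$ for some $i\ge1$.

Apply the theorem to the columns of $T$ for which $p_k$ is an odd multiple of $2^{-i}$. This gives a vector $\chi$, equal to $\pm1$ on those indices and zero on the rest of $C$, with $\|T\chi\|_\infty\le8\tau$. Define a direction $d$ by

$$
d_C=2^{-i}\delta\,\chi,\qquad d_F=-2^{-i}\delta\,T\chi,
$$

with zeros elsewhere. Then $Bd=0$. So $d$ is orthogonal to every eigenvector of $H$ with a positive eigenvalue, and $d^\top Hd\le0$. Consequently

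$$
\tfrac12\big(m(s+d)+m(s-d)\big)=m(s)+\tfrac12d^\top Hd\le m(s).
$$

Move to the better of $s\pm d$. For either sign, all $p_k$ remain in $[0,1]$ and become multiples of $2^{-(i-1)}$.

Repeat until all $p_k$ are $0$ or $1$. The value of $m$ never increases, and each coordinate in $F$ moves by at most $8\tau\delta\sum_{i\ge1}2^{-i}=8\tau\delta$ in total.

For general $s$, approximate the $p_k$ by dyadic numbers in $[0,1]$. The resulting points $s'$ are bounded, and any limit point has the required properties. ∎

**Proof of Result 2** We treat the size, the ground-state energy, the coefficients and the decoded step in turn. Feasibility of $\hat s$ is immediate from its definition, and the bound on classical work follows from Lemma 4.

*Size.* A variable with $j$ bits belongs to exactly $F_0,\dots,F_{j-1}$. Hence $N=\sum_{j=0}^{M-1}|F_j|\le KM$. Eq. 7 also gives

$$
N\le K+\sum_{j=1}^{M-1}\big(P+1+aP2^{-j}\big)\le K+(P+1)(M-1)+aP.
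$$

*Ground-state energy.* Start from a minimiser of Eq. 1. For $j=1,\dots,M-1$, apply Lemma 5 with $C=F_{j-1}\setminus F_j$, $F=F_j$ and $\delta=\delta_j$, skipping the stage if $C$ is empty. For each $k\in C$, use a grid cell that contains the current value $s_k$.

By Lemma 4 and Eq. 7, we may take $\tau^2=2^{j+1}/a$. Also $\delta_j\le4\rho\,2^{-j}$ and $\rho\le9/8$. Before its own rounding, any coordinate therefore moves by at most

$$
\sum_{j\ge1}8\sqrt{\frac{2^{j+1}}a}\cdot4\rho\,2^{-j}
=\frac{32\sqrt2\,\rho}{(\sqrt2-1)\sqrt a}<\frac{128}{\sqrt a}=\frac\epsilon8.
$$

It began in $[-1,1]$, so it stays in $[-\rho,\rho]$. The required grid cell thus exists at every stage. Once rounded, a coordinate is never moved again.

We end at a point $s\in[-\rho,\rho]^K$ with $m(s)\le-\Delta$ whose coordinates outside $F_{M-1}$ all lie on their grids. If $P\ge1$, Eq. 3 gives $\delta_M\le\epsilon/(2\sqrt{\Lambda P})$. Since $w\le8\Lambda\Delta/\epsilon$, Lemma 3 yields

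$$
\min_{y\text{ on the grid}}E(y)\le-\Big(1-\frac\epsilon4\Big)\Delta. \tag{12}
$$

If $P=0$, then $M=1$, there are no rounding stages, and the error term in Lemma 3 vanishes. So Eq. 12 holds in that case too.

*Coefficients.* Each spin enters one coordinate of $y$, with weight at most $\rho$. By Lemma 2, each coupler is at most $\rho^2w<2w$ in magnitude and each field is at most $2\rho w/3<2w$.

There are at most $N^2$ such coefficients. Errors of the permitted size therefore change any energy by at most $\epsilon D/(8\Lambda)\le\epsilon\Delta/8$. A state within $\gamma\Delta$ of the perturbed ground state is then within $(\gamma+\epsilon/4)\Delta$ of the true one. The ratio of $2w$ to the permitted error is $128\Lambda N^2/\epsilon^2$, which gives the stated precision.

*Decoded step.* If $\epsilon+\gamma\ge1$, the candidate $0$ already satisfies Eq. 9. Otherwise, Eq. 12 shows that the returned state has $E(y)\le-e_0$, where

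$$
e_0=(1-\epsilon/2-\gamma)\Delta>0.
$$

We have $\rho^{-2}\ge1-\epsilon/4$ and $2e_0/w\le\epsilon/4$. The right side of Eq. 11 increases with $e$, so taking $b=\rho$ gives

$$
-m(\hat s)\ge\frac{e_0/\rho^2}{1+2e_0/(\rho^2w)}\ge\Big(1-\frac\epsilon4\Big)^2e_0\ge(1-\epsilon-\gamma)\Delta.\qquad∎
$$

### 4.3 Proof of Result 3

**Number of Calls** For $\|s\|_\infty\le1$, Eq. 10 and Taylor's theorem give

$$
|f(x+rs)-f(x)-m(s)|\le\frac{Lr^3}6,\qquad
\Big\|\nabla f(x+rs)-\frac{\nabla m(s)}r\Big\|_1\le\frac{Lr^2}2. \tag{13}
$$

An accepted step has $-m(\hat s)\ge Lr^3/3$, so it lowers $f$ by at least $Lr^3/6$. There are at most $6(f(x_0)-f_{\rm low})/(Lr^3)$ accepted steps. Since $6(5/2)^{3/2}<24$, the bound on calls follows. The spin count is Eq. 8 with $\epsilon=1/4$ and $\Lambda=K$.

**Curvature** Result 2 gives $-m(\hat s)\ge\Delta/2$. On reaching step 3, we therefore have $\Delta<D_0$. By Lemma 1, for $\|u\|_\infty\le1$,

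$$
u^\top\nabla^2f(x)\,u\ge-2D_0/r^2=-\tfrac43Lr.
$$

By Eq. 10, moving to $\bar x$ costs at most a further $Lr$. The claim follows from $\frac73Lr<\frac32\sqrt{L\omega}$.

**Gradient** The problems in step 3 are strictly convex, because $H\succeq-2\Delta I$ and $\Delta<D_0$. Comparing each minimiser with the previous point gives

$$
m(s^{i+1})+D_0\|s^{i+1}-s^i\|_2^2\le m(s^i).
$$

Summing over the $16K$ steps shows that the shortest one, $d=s^{i+1}-s^i$, has $\|d\|_2\le1/(4\sqrt K)$.

Write $s=s^{i+1}$ and $v=\nabla m(s)$. Optimality gives $(v+2D_0d)^\top(u-s)\ge0$ for every $u$ in the box. Since $\|u-s\|_2\le2\sqrt K$, maximising $-v^\top u$ over the box yields

$$
\|v\|_1\le-v^\top s+D_0.
$$

Moreover, $-v^\top s=-\frac32m(s)-\frac12m(-s)\le2\Delta$. Hence $\|v\|_1\le3D_0=2Lr^3$, and Eq. 13 gives $\|\nabla f(\bar x)\|_1\le\frac52Lr^2=\omega$. ∎

### 4.4 Proof of Result 4

**Centring** Discard any inequality with a zero normal. For each inequality, find a feasible point that maximises its slack, and let $x_0$ be the average of these $n$ points. Each slack at $x_0$ is then positive and at least $1/n$ of its maximum.

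Put $s=x-x_0$ and divide each inequality by its slack at $x_0$. The polytope becomes $\mathcal P=\{s:Us\le\mathbf1\}$. With $\sigma=n-1\ge1$, we have $Us\ge-\sigma\mathbf1$ on $\mathcal P$. In particular, $-u/\sigma\in\mathcal P$ whenever $u\in\mathcal P$. Boundedness implies that $U$ has full column rank.

Let $m(s)=q(x_0+s)-q(x_0)$, with Hessian $H$, and let $\Delta=q(x_0)-q^*$. Let $\Delta_2$ be the optimal decrease on the ellipsoid $\|Us\|_2\le1$. This ellipsoid lies in $\mathcal P$, while $\|Us\|_2\le\sigma\sqrt n$ on $\mathcal P$. The argument of Lemma 1 gives

$$
\Delta_2\le\Delta\le\sigma^2n\Delta_2,\qquad H\succeq-2\Delta\,U^\top U.
$$

If $\Delta_2=0$, return $x_0$. Otherwise set $D=\sigma^2n\Delta_2$ and $w=8\sigma^2D/\epsilon$. Then $H+wU^\top U$ is positive definite.

**Energy** For $y\in\mathbb R^n$, define the quadratic function

$$
E(y)=\min_s\Big\{m(s)+\frac w2\|Us-y\|_2^2\Big\}.
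$$

Give each $y_i$ a register of $\lceil\log_2(1+3n^4/\epsilon)\rceil$ bits spanning $[-\sigma,1]$. Its spacing satisfies $\delta\le\epsilon/(3n^3)$.

Let $s^*$ minimise $m$ on $\mathcal P$, and round $Us^*$ to the nearest grid point $y$. Since $w\le8n^5\Delta/\epsilon$,

$$
E(y)\le-\Delta+\tfrac18wn\delta^2\le-\Delta+\epsilon\Delta/9.
$$

We may assume $\epsilon+\gamma<1$, as the decoder below is never worse than $x_0$. The returned state then has $E(y)=-e$, with $e\ge e_0=(1-\epsilon/9-\gamma)\Delta>0$.

**Decoding** Let $s$ attain the minimum defining $E(y)$. Put

$$
\xi=\max\{0,\ \max_i(Us)_i-1\},\qquad t=1+\xi,\qquad u=s/t.
$$

The points $0$, $u$ and $-u/\sigma$ all lie in $\mathcal P$. The decoder returns $x_0$ plus the best of them. Call its decrease $d\ge0$.

Since $y\le\mathbf1$, we have $\xi\le\|Us-y\|_2$, and so $-m(s)\ge e+\frac w2\xi^2$. Comparing linear and quadratic terms shows that

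$$
m(s)=\alpha\,m(u)+\alpha'\,m(-u/\sigma),\qquad \alpha'=\frac{\sigma^2t\xi}{1+\sigma},\qquad \alpha=t+\frac{\alpha'}\sigma.
$$

Both weights are non-negative, and $\alpha+\alpha'=(1+\xi)(1+\sigma\xi)\le(1+\sigma\xi)^2$. By the Cauchy–Schwarz inequality,

$$
e+\frac w2\xi^2\le(1+\sigma\xi)^2d\le\Big(\frac1e+\frac{2\sigma^2}w\Big)\Big(e+\frac w2\xi^2\Big)d.
$$

Finally, $2\sigma^2/w\le\epsilon/(4\Delta)$, so

$$
d\ge\Big(\frac1{e_0}+\frac{\epsilon}{4\Delta}\Big)^{-1}\ge\Big(1-\frac\epsilon4\Big)e_0\ge(1-\epsilon-\gamma)\Delta.\qquad∎
$$

## 5 Data and Code Availability

No data or code were used, and no experiments were run.
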